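\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\grad}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Fatou's theorem for quasilinear equations]{Fatou's theorem for
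quasilinear elliptic equations\\ with $t$-independent coefficients:\\
the sharp H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fatou theorem, quasilinear elliptic equations, Carleson measures,
Dirichlet problem}
\thanks{2020 {\it Mathematics Subject Classification} 35J62, 35J25, 31B25, 42B37}

\begin{document}

\begin{abstract}
We study Fatou's theorem for the equation $\dv(A(x,u)\grad u)=0$ above a
Lipschitz graph in $\R^{n+1}$. The matrix $A$ is real, elliptic, possibly
non-symmetric, independent of the transversal variable $t$, and only
measurable in $x$. If $A$ is H\"older continuous in $u$ with exponent
$\gamma>1/2$, then every bounded solution satisfies a Carleson measure
estimate and has non-tangential limits almost everywhere, and every bounded
measurable function occurs as such a limit. This extends the Fatou theorem
that follows, for linear equations, from the work of Hofmann, Kenig,
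Mayboroda and Pipher. The range of $\gamma$ is sharp: for $\gamma=1/2$ we
construct symmetric coefficients, arbitrarily close to the identity, and a
bounded solution which has a boundary limit almost nowhere.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the boundary behaviour of bounded solutions of
elliptic equations with rough coefficients in Lipschitz domains. For real
linear equations in divergence form whose coefficients do not depend on the
transversal variable, almost everywhere convergence was settled in
\cite{HKMP}. We allow the coefficients to depend on the solution as well, and
we find exactly which H\"older exponents in this dependence are sufficient.

Points of $\R^{n+1}$, $n\ge1$, are written $X=(x,t)$. The equation is
\begin{equation}\label{E:pde}
\dv\big(A(x,u)\grad u\big)=0\quad\text{in }\Omega=\{(x,t):t>\psi(x)\},
\end{equation}
where $\psi$ is Lipschitz. The real $(n+1)\times(n+1)$ matrix $A(x,s)$ is
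measurable in $x\in\R^n$, and for all $x$, all $s,s'\in\R$ and all
$\xi\in\R^{n+1}$ it satisfies
\begin{gather}
A(x,s)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(x,s)|\le\lambda^{-1},
\label{E:ell}\\
|A(x,s)-A(x,s')|\le K|s-s'|^\gamma.\label{E:hol}
\end{gather}
Here $\lambda>0$ and $0<\gamma\le1$.

\begin{definition}
The equation \eqref{E:pde} has the \emph{Fatou property} if every bounded
solution has a non-tangential limit at almost every point of $\partial\Omega$
with respect to surface measure.
\end{definition}

Two questions arise. The first is whether \eqref{E:pde} has the Fatou
property when the dependence on $u$ is regular. Bounded solutions of a linear
equation converge almost everywhere with respect to elliptic measure
\cite{CFMS}, but that measure can be singular \cite{CFK}. It is equivalent to
surface measure for the Laplacian \cite{D}, for symmetric $t$-independent
matrices \cite{JK}, and for all real $t$-independent matrices, by \cite{KKPT}
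in the plane and \cite{HKMP} in general.

Much less is known for nonlinear equations. Wolff \cite{W} and Lewis \cite{L}
showed that the Fatou property fails for the $p$-Laplacian when $p\neq2$, and
the positive results of \cite{FGMS} and \cite{MW} give convergence on a set
of positive dimension. For coefficients that depend on $u$, Chabrowski
\cite{C1,C2} studied $L^2$ traces and the Dirichlet problem with rough data
in $C^2$ domains. To our knowledge the Fatou property of \eqref{E:pde} has
remained open, even when $A$ is smooth in $s$. If $A(x,s)=a(s)A_0(x)$ with
$a$ scalar, the Kirchhoff transform makes the equation linear, but there is
no such reduction in general. The matrix $A(x,u(x,t))$ does depend on $t$. To
treat it by the perturbation theory of \cite{FKP} one would want a Carleson
condition on $|u(x,t)-u(x,0)|^{2\gamma}$, which presupposes the boundary
values.

Theorem \ref{T:main} answers the first question affirmatively for all
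$\gamma>1/2$. For each frozen value of $s$ we correct the weight $t$, as is
done for a single linear operator in \cite{HKMP}. The use of two correctors
and of the Kato square root estimate comes from that paper; resolvents were
used for the same purpose in \cite{AEN}. The new difficulty is that the
corrected weight has to be evaluated at $s=u(X)$, although it is not
differentiable in $s$. We split it into frequencies in $s$ and correct each
frequency at its own spatial scale. Boundary limits are then obtained by a
blow-up argument like the one Vasseur \cite{V} used for conservation laws.

The second question is how rough the dependence on $u$ may be. Theorem
\ref{T:counter} shows that the Fatou property fails already for $\gamma=1/2$.
From \cite{W} we take the plan of superposing, at widely separated scales,
periodic boundary layers whose mean boundary value differs from their limit
at infinity. Here the difference is produced by a lamination of the
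coefficients, placed near the current value of $u$. The size of the resulting
coefficients is governed by the occupation times of a random walk.

Section 2 fixes terminology and Section 3 states the two theorems. Section 4
collects the known results and elementary tools that we use. The theorems are
proved in Sections 5 and 6, apart from three lemmas whose proofs occupy
Sections 7 and 8.

\section{Basic definitions}

A \emph{solution} of \eqref{E:pde} is a function $u\in W^{1,2}_{loc}(\Omega)$
such that $\int A(x,u)\grad u\cdot\grad\zeta\,dX=0$ for all
$\zeta\in C_c^\infty(\Omega)$. It solves a linear elliptic equation with
measurable coefficients, so we may take it to be continuous.

Let $\delta(X)=\dist(X,\partial\Omega)$. We say that $u$ has the
\emph{non-tangential limit} $u^*(P)$ at $P\in\partial\Omega$ if, for every
$\alpha>1$, $u(X)\to u^*(P)$ as $X\to P$ with $|X-P|<\alpha\,\delta(X)$. A
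measure $\mu$ on $\Omega$ is a \emph{Carleson measure} if
\[
\norm{\mu}_{C}=\sup_{P\in\partial\Omega,\ r>0}r^{-n}\mu\big(B(P,r)\cap\Omega\big)<\infty .
\]

\section{Main results}

\begin{theorem}\label{T:main}
Let $A$ satisfy \eqref{E:ell} and \eqref{E:hol} with $\gamma>1/2$.
\begin{enumerate}[(i)]
\item Every bounded solution of \eqref{E:pde} satisfies
\[
\big\lVert\,|\grad u|^2\delta\,dX\big\rVert_C\le C\norm{u}_\infty^2,
\]
where $C$ depends only on $n$, $\lambda$, $\gamma$,
$\norm{\grad\psi}_\infty$ and an upper bound for $K\norm{u}_\infty^\gamma$.
\item The equation \eqref{E:pde} has the Fatou property.
\item For every $f\in L^\infty(\partial\Omega)$ there is a solution $u$ with
$\norm{u}_\infty\le\norm{f}_\infty$ and $u^*=f$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither $K$ nor $\norm{u}_\infty$ has to be small. When $K=0$, part (i) is
the Carleson measure estimate of \cite{KKPT,HKMP}.
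\end{remark}

\begin{remark}
We do not claim that the solution in (iii) is unique.
\end{remark}

For a real number $b$ put
\[
A[b]=\begin{pmatrix}1&b\\ b&1+b^2\end{pmatrix}.
\]

\begin{theorem}\label{T:counter}
For every $\nu>0$ there are a continuous function $b(x,s)$ on $\R^2$ with
\[
|b(x,s)|\le\nu,\qquad |b(x,s)-b(x,s')|\le\nu|s-s'|^{1/2},
\]
and a bounded solution of $\dv(A[b(x,u)]\grad u)=0$ in $\R^2_+$, such that
\[
\liminf_{t\to0}u(x,t)\le-\tfrac14,\qquad \limsup_{t\to0}u(x,t)\ge\tfrac14
\qquad\text{for almost every }x\in\R.
\]
\end{theorem}

Adding dummy variables gives such an example for each $n$. Hence, in every
dimension, \emph{all equations satisfying \eqref{E:ell} and \eqref{E:hol}
have the Fatou property if and only if $\gamma>1/2$.}

\section{Notation and Technical Preliminaries}

The bi-Lipschitz map $(x,t)\mapsto(x,t-\psi(x))$ preserves our class of
equations, so from now on $\Omega=\R^{n+1}_+$. We write $e=(0,\dots,0,1)$,
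$T_r(x)=B(x,r)\times(0,r)$, and
\[
B=B(0,3)\subset\R^n,\quad \OO=B\times(0,3),\quad I=[-2,2],\quad
\HH=L^2\big(\R^{n+1}_+,\tfrac{dx\,dt}{t}\big).
\]
Functions on $\OO$ are extended by zero. The constants implicit in $\ls$
depend only on $n,\lambda,\gamma,K$ in the proof of Theorem \ref{T:main}, and
they are absolute in the proof of Theorem \ref{T:counter}.

We use freely the maximum principle, Caccioppoli's inequality, and the
interior and boundary H\"older estimates for linear equations
\cite[Chapter 8]{GT}. They imply that a uniformly bounded sequence of
solutions has a subsequence converging to a solution, locally uniformly and
weakly in $W^{1,2}_{loc}$. The same is true if the coefficients vary and
converge locally uniformly.

\begin{lemma}\label{L:exist}
Let $f$ be bounded and Lipschitz on $\R^n$. There is a solution $u$ which is
continuous up to the boundary and in $W^{1,2}$ on bounded sets, with
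$u(\cdot,0)=f$ and $\norm{u}_\infty\le\norm{f}_\infty$. If $n=1$ and $A$, $f$
are $2\pi$-periodic in $x$, then $u$ can be chosen periodic, with
$\grad u\in L^2((0,2\pi)\times(0,\infty))$.
\end{lemma}

\begin{proof}
Schauder's fixed point theorem gives a solution with boundary values
$f(x)(1-t)_+$ in a large half-ball or, in the periodic case, in a long finite
cylinder. In the latter case the energy is bounded independently of the
length. Now pass to the limit.
\end{proof}

The next lemma contains the deep linear results that we need.

\begin{lemma}\label{L:kato}
There is $\eps_1=\eps_1(n,\lambda)\in(0,\lambda/2)$ with the following
property. Let $M(x)$ be a complex $n\times n$ matrix within $L^\infty$
distance $\eps_1$ of a real matrix satisfying \eqref{E:ell}, and let
$L=-\dv M\grad$ on $\R^n$. Then for $F\in L^2\cap L^\infty$,
\[
\norm{t(1+t^2L)^{-1}\dv F}_\HH\ls\norm{F}_2,\qquad
\norm{t(1+t^2L)^{-1}\dv F}_\infty\ls\norm{F}_\infty .
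\]
\end{lemma}

\begin{proof}
For $F=M\grad g$ the first bound is the quadratic estimate that solves the
Kato problem \cite{AHLMT}. The general case follows by solving
$\dv M\grad g=\dv F$. By \cite{A1}, the kernel of $e^{-\tau L}$ is bounded by
$C\tau^{-n/2}e^{-c|x-y|^2/\tau}$ if $\eps_1$ is small. By the Gaffney
estimates \cite{A2}, $\sqrt\tau\,e^{-\tau L}\dv$ maps $L^2(E)$ to $L^2(E')$
with norm at most $Ce^{-c\dist(E,E')^2/\tau}$. Composing the two gives
$\norm{e^{-2\tau L}\dv F}_\infty\ls\tau^{-1/2}\norm{F}_\infty$. The second
bound follows from
$t^2(1+t^2L)^{-1}=\int_0^\infty e^{-\tau/t^2}e^{-\tau L}\,d\tau$.
\end{proof}

Given a family of functions $F_s$, $s\in I$, let $\Pi_jF$ be its piecewise
linear interpolation in $s$ at the points of $I\cap2^{-j}\Z$. Put
$\Delta_0=\Pi_0$ and $\Delta_j=\Pi_j-\Pi_{j-1}$ for $j\ge1$. The hypothesis
$\gamma>1/2$ enters only through the following form of Kolmogorov's
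continuity criterion.

\begin{lemma}\label{L:sup}
Let $\gamma>1/2$. Suppose that $\norm{F_s}\le N$ and
$\norm{F_s-F_{s'}}\le N|s-s'|^\gamma$ in some space $L^2(\mu)$. Then
\[
\big\lVert\sup_{s\in I}|\Delta_jF|\big\rVert\ls N2^{-j(\gamma-1/2)}.
\]
Thus $\sum_j\Delta_jF$ converges uniformly in $s$ at almost every point. Its
sum is a version of $F$ which is continuous in $s$ and satisfies
$\norm{\sup_s|F_s|}\ls N$.
\end{lemma}

\begin{proof}
For $j\ge1$ we have
$\sup_s|\Delta_jF|^2\le\sum_k|F_{(k+1)2^{-j}}-F_{k2^{-j}}|^2$, and the sum
has $2^{j+2}$ terms. The remaining assertions follow at once.
\end{proof}

We call a function on $\OO\times I$ \emph{Carath\'eodory} if it is measurable
in $X$ and continuous in $s$. We need a chain rule of the kind studied in
\cite{DL}.

\begin{lemma}\label{L:chain}
Let $D$ and $\varrho$ be Carath\'eodory, with $\sup_s|D|\in L^2(\OO)$,
$\varrho\in L^1(\OO\times I)$, and $\dv D(\cdot,s)=\varrho(\cdot,s)$ in $\OO$
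for each $s$. Let $u\in W^{1,2}_{loc}(\OO)$, $|u|\le1$, and $\phi\in C(I)$.
For Lipschitz $\zeta$ with compact support in $\OO$,
\[
\int\zeta\,\phi(u)D(X,u)\cdot\grad u\,dX
=-\int\!\!\int_0^{u(X)}\phi(s)\big(D(X,s)\cdot\grad\zeta+\varrho(X,s)\zeta\big)\,ds\,dX .
\]
\end{lemma}

\begin{proof}
Let $h_\eps$ be a mollification of $\one_{(0,\infty)}$. Test the equation for
$D(\cdot,s)$ with $\zeta\,(h_\eps(u-s)-h_\eps(-s))$, multiply by $\phi(s)$,
and integrate over $I$. Let $\eps\to0$, using dominated convergence.
\end{proof}

Finally, if $\mu$ is a finite measure on the open half-space, then
\begin{equation}\label{E:density}
\lim_{r\to0}r^{-n}\mu(T_r(x))=0\quad\text{for almost every }x.
\end{equation}
Indeed, by Vitali's lemma the set where the upper limit exceeds $\alpha$ has
measure $\ls\alpha^{-1}\mu(\{t<\eps\})$ for every $\eps>0$. We say that
$g\in L^1(\OO)$ is \emph{negligible} if, as $r\to0$,
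\[
\frac1r\int_{B\times(0,r)}|g|\to0\qquad\text{and}\qquad
\frac1{r^{n+1}}\int_{T_r(x)}|g|\to0\quad\text{for almost every }x\in B.
\]
By \eqref{E:density} and the Cauchy--Schwarz inequality, every $g\in\HH$ is
negligible. Moreover $r^{-1}\int_{B\times(0,r)}|g|\ls\norm{g}_\HH$.

\section{Proof of Theorem \ref{T:main}}

After multiplying $u$ by a constant and rescaling $s$, we may assume that
$|u|\le1$, and in (iii) that $|f|\le1$. The proof rests on the following
substitute for the weight $t$, which is constructed in Section 7.

\begin{lemma}\label{L:weight}
There are $D$ and $\varrho$ as in Lemma \ref{L:chain} with the following
properties.
\begin{enumerate}[(a)]
\item $\norm{\varrho}_{L^1(\OO\times I)}\ls1$. The function
$D^*(X)=\int_I|D(X,s)-A^T(x,s)e|\,ds$ is negligible, and
$r^{-1}\int_{B\times(0,r)}D^*\ls1$ for $0<r\le3$.
\item For each $\eta\in(0,1/4]$ there are Carath\'eodory $z$ and $S$ with
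\[
|z|\le\eta t,\qquad \big\lVert\sup_s|S|\big\rVert_\HH\ls\log(1/\eta),
\]
such that the following holds. If $u\in W^{1,2}_{loc}(\OO)$ and $|u|\le1$,
then $\Gamma=t-z(X,u)$ belongs to $W^{1,2}_{loc}(\OO)$ and, with $A=A(x,u)$,
\[
A\grad u\cdot\grad\Gamma=(D+S)(X,u)\cdot\grad u+q\,A\grad u\cdot\grad u
\]
for some function $q$ with $|q|\le\eta t$.
\end{enumerate}
\end{lemma}

Let $u$ be a solution, let $\phi(s)=s$ or $\phi(s)=1$, and let $\zeta$ be
Lipschitz with compact support in $\OO$. Test \eqref{E:pde} with
$\zeta\phi(u)\Gamma$ and apply Lemma \ref{L:chain} to the term containing
$D$. The result is
\begin{equation}\label{E:identity}
\int Z\cdot\grad\zeta\,dX=\int\zeta\,m\,dX,
\end{equation}
where
\begin{align*}
Z&=\int_0^u\phi(s)D(X,s)\,ds-\phi(u)\Gamma A\grad u,\\
m&=\big(\phi'(u)\Gamma+\phi(u)q\big)A\grad u\cdot\grad u
+\phi(u)S(X,u)\cdot\grad u-\int_0^u\phi(s)\varrho(X,s)\,ds .
\end{align*}
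Below, $\kappa_\eps(t)$ equals $0$ for $t\le\eps$, equals $1$ for
$t\ge2\eps$, and is linear in between.

\medskip\noindent\emph{Proof of (i).}
Take $\phi(s)=s$ and $\eta=1/4$, so that $\phi'\Gamma+\phi q\ge t/2$.
Caccioppoli's inequality on Whitney cubes gives
$r^{-1}\int_{B\times(0,r)}t|\grad u|\ls1$ for $r\le3$. Since
$|Z|\ls1+D^*+t|\grad u|$, the same bound holds for $|Z|$. Let
$\zeta=\zeta_0\kappa_\eps$, where $0\le\zeta_0\le1$ is a fixed cutoff which
equals $1$ on $T_1(0)$ and vanishes outside $T_2(0)$. Then
$|\grad\zeta|\ls1+\eps^{-1}\one_{\{t<2\eps\}}$, so the left side of
\eqref{E:identity} is bounded uniformly in $\eps$. Therefore
\[
\int\zeta\,t|\grad u|^2\ls1+\int\zeta\,\sup_s|S|\,|\grad u|
\ls1+\Big(\int\zeta\,t|\grad u|^2\Big)^{1/2}.
\]
The integral on the left is finite, hence $\ls1$. Letting $\eps\to0$ gives
$\int_{T_1(0)}t|\grad u|^2\ls1$. The hypotheses are invariant under dilations
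of $X$ and translations of $x$, and (i) follows.

\medskip\noindent\emph{Proof of (ii).}
Now take $\phi=1$. By (i), $t\grad u\,\one_\OO\in\HH$. Thus $m\in L^1(\OO)$,
and
\[
Z=\int_0^uA^T(x,s)e\,ds+Z',\qquad\text{with $Z'$ negligible.}
\]
The last component of the integral is $\Phi(x,u)$, where
\[
\Phi(x,s)=\int_0^sA(x,\sigma)e\cdot e\,d\sigma
\]
is strictly increasing in $s$. Let $h\in L^\infty(B)$ be a weak$^*$ limit of
$\eps^{-1}\int_\eps^{2\eps}\Phi(x,u(x,t))\,dt$ along a sequence $\eps\to0$.
Using $\zeta\kappa_\eps$ in \eqref{E:identity} we obtain
\begin{equation}\label{E:trace}
\int Z\cdot\grad\zeta\,dX+\int_Bh(x)\zeta(x,0)\,dx=\int\zeta\,m\,dX
\end{equation}
for every Lipschitz $\zeta$ with compact support in $B\times[0,3)$.

Almost every $x_0\in B$ is a Lebesgue point of $h$ and of the $C(I)$-valued
function $x\mapsto A(x,\cdot)$, and satisfies
\begin{equation}\label{E:goodpoint}
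r^{-n}\int_{T_r(x_0)}\big(t|\grad u|^2+|m|+r^{-1}|Z'|\big)\,dX\to0
\quad\text{as }r\to0 .
\end{equation}
Fix such a point and let $u_r(x,t)=u(x_0+rx,rt)$. Any sequence $r\to0$ has a
subsequence along which $u_r$ converges locally uniformly in $\R^{n+1}_+$. By
\eqref{E:goodpoint} the limit is a constant $\ell$. Along this subsequence
$Z(x_0+rx,rt)$ converges, in $L^1$ of every bounded subset of $\R^{n+1}_+$,
to the constant vector $\int_0^\ell A^T(x_0,s)e\,ds$. Apply \eqref{E:trace}
to $\zeta((x-x_0)/r,t/r)$, divide by $r^n$ and pass to the limit. This gives
\[
\big(h(x_0)-\Phi(x_0,\ell)\big)\int\zeta(x,0)\,dx=0 .
\]
Hence $\ell$ is the unique solution of $\Phi(x_0,\ell)=h(x_0)$ and does not
depend on the subsequence. So $u_r\to\ell$ locally uniformly as $r\to0$,
which says that $u^*(x_0)=\ell$. By translation this proves (ii). It also
shows that \eqref{E:trace} holds, for every $\eta$, with $h=\Phi(x,u^*)$.

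\medskip\noindent\emph{Proof of (iii).}
Choose Lipschitz functions $f_k\to f$ almost everywhere with $|f_k|\le1$, and
let $u_k$ be the solutions given by Lemma \ref{L:exist}. Along a subsequence,
$u_k$ converges locally uniformly to a solution $u$. By (i),
$t\grad u_k\one_\OO$ converges weakly in $\HH$ to $t\grad u\,\one_\OO$.

Fix $\eta$ and $\zeta$, and write \eqref{E:trace} for $u_k$, with
$h=\Phi(x,f_k)$. The functions $S(X,u_k)$ converge to $S(X,u)$ in $\HH$ by
dominated convergence, and $t^{-1}(t-z(X,u_k))A(x,u_k)$ converges boundedly.
So each term converges to the corresponding term for $u$, with two
exceptions. The boundary term tends to $\int\Phi(x,f)\zeta(x,0)\,dx$. The
term containing $q$ is $O(\eta\norm{\zeta}_\infty)$ by (i), both for $u_k$
and for $u$. Subtracting \eqref{E:trace} for $u$, we find
\[
\Big|\int_B\big(\Phi(x,f)-\Phi(x,u^*)\big)\zeta(x,0)\,dx\Big|
\ls\eta\norm{\zeta}_\infty .
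\]
As $\eta$ is arbitrary, $u^*=f$ almost everywhere in $B$. The same argument
applies to every translate of $B$. \qed

\section{Proof of Theorem \ref{T:counter}}

Let $\T=\R/2\pi\Z$, with Lebesgue measure normalized to have mass one, and
let $\CC=\T\times(0,\infty)$. Let $\eps_0$ be a small absolute constant. A
pair $(b,f)$ is \emph{admissible} if $b:\T\times\R\to\R$ and $f:\T\to\R$ are
Lipschitz and $\norm{b}_\infty<\eps_0$. We denote by $u[b,f]$ the solution on
$\CC$ given by Lemma \ref{L:exist} for the matrix $A[b]$ and the data $f$. It
is unique, as we shall see in Section 8, where the next two lemmas are
proved.

The first lemma provides a periodic boundary layer.

\begin{lemma}\label{L:cell}
Let $\eps>0$ and $0\le a\le\eps$. Let $\beta$ be continuous on $\T\times\R$,
with $|\beta|\le\eps_0$ and
$|\beta(y,s)-\beta(y,s')|\le\eps_0|s-s'|/\eps$. There is a solution $U(y,t)$
of $\dv(A[\beta(y,U)]\grad U)=0$ in $\CC$ with the following properties.
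\begin{enumerate}[(a)]
\item $|U|\ls ae^{-t/2}$ and $U(y,0)=a\cos y+\mu$, where the constant $\mu$
satisfies $|\mu|\ls\eps_0a$. It is a Lipschitz function of
$(a,\beta)\in\R\times L^\infty$.
\item $U$ is the only bounded solution in $\R^2_+$, periodic or not, which is
in $W^{1,2}$ on bounded sets and has these boundary values.
\item If $\beta(y,s)=\beta_0(s)-\alpha\sin y$ for $|s|\le\norm{U}_\infty$,
where $\alpha\ge0$, then
\[
\int_\T\int_0^{U(y,0)}\big(1+\beta(y,s)^2\big)\,ds\,dy\ge\frac{\alpha a}4 .
\]
\end{enumerate}
\end{lemma}

The second says that such layers can be inserted at a fine scale with little
effect on the solution in the interior.

\begin{lemma}\label{L:insert}
Let $(b,f)$ be admissible, and let $a:\T\to[0,\eps]$ and
$p:\T\times\R\to\R$ be Lipschitz. Suppose that
$\tilde b(x,y,s)=b(x,s)+p(x,s)\sin y$ satisfies
$\norm{\tilde b}_\infty<\eps_0$ and $|\partial_s\tilde b|\le\eps_0/\eps$. Let
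$U_x$ be given by Lemma \ref{L:cell} for $a(x)$ and
$\beta(y,s)=\tilde b(x,y,f(x)+s)$. For positive integers $N$ put
\[
b_N(x,s)=\tilde b(x,Nx,s),\qquad f_N(x)=f(x)+U_x(Nx,0).
\]
Then $(b_N,f_N)$ is admissible, and $u[b_N,f_N]\to u[b,f]$ locally uniformly
in $\CC$ as $N\to\infty$.
\end{lemma}

Many insertions in succession move the boundary values by a fixed amount. To
measure the cost we use the norms
\[
\norm{h}_{(j)}=\sup_s\big(2^{j/2}|h(s)|+2^{-j/2}|h'(s)|\big).
\]

\begin{proposition}\label{P:passage}
Let $0<\nu<1$, $0<\eta<1/4$, $J_0\ge1$ and $1\le M\le2$. Let $(b,f)$ be
admissible with $|f|\le M$. There is an admissible pair $(b',f')$ such that
\begin{enumerate}[(a)]
\item $b'-b$ is a finite sum $\sum_{j\ge J_0}b_j$, with
$\norm{b_j(x,\cdot)}_{(j)}\le\nu$ for all $x$ and $j$;
\item $|f'|\le M+\eta$, and $f'>1/2$ outside a set of measure at most $\eta$;
\item $|u[b',f']-u[b,f]|\le\eta$ on $\T\times[\eta,1/\eta]$.
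\end{enumerate}
The same holds with $f'<-1/2$ in place of $f'>1/2$.
\end{proposition}

\begin{proof}
The last sentence follows from the symmetry $u\mapsto-u$,
$b(x,s)\mapsto b(x,-s)$. For the main assertion we choose, in this order, a
small $\kappa=\kappa(\nu)\in(0,1)$, a large $J\ge J_0$, an integer $J'$ for
which
\[
\Theta=\kappa\sum_{j=J}^{J'}\frac1j
\]
is large, a small $\eps$, and a large number of steps $k_*$. Fix
$g\in C_c^\infty(-1,1)$ with $0\le g\le1$ and $g=1$ on $[-1/2,1/2]$, and put
\[
G(s)=\sum_{j=J}^{J'}\frac\kappa j\,g(2^js).
\]
Then $G(s)=\Theta$ for $|s|\le2^{-J'-1}$, and $\norm{G}_1+\norm{G}_2\ls1$.

\smallskip\emph{Step 1: a random walk.}
Let $y_1,y_2,\dots$ be independent and uniformly distributed on $\T$. We
define $f_k$ and $b_{j,k}(s)$, $J\le j\le J'$, as functions of
$(x,y_1,\dots,y_k)$, starting from $f_0=f(x)$ and $b_{j,0}=0$. Write
\[
\beta_k(s)=b(x,s)+\sum_jb_{j,k}(s),\qquad
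a_k=\eps\,\chi_1(f_k)\,\chi_2\big(\max_j\norm{b_{j,k}}_{(j)}\big).
\]
Here $\chi_1,\chi_2$ are Lipschitz with values in $[0,1]$. The function
$\chi_1$ equals $1$ on $[-M-\eta/4,1]$ and vanishes outside
$(-M-\eta/2,1+\eta/2)$, while $\chi_2$ equals $1$ on $[0,\nu/4]$ and vanishes
on $[\nu/2,\infty)$. The recursion is
\begin{align*}
b_{j,k+1}(s)&=b_{j,k}(s)-\frac\kappa j\,a_k\,g\big(2^j(s-f_k)\big)\sin y_{k+1},\\
f_{k+1}&=f_k+U(y_{k+1},0),
\end{align*}
where $U$ is given by Lemma \ref{L:cell} for $a=a_k$ and
$\beta(y,s)=\beta_k(f_k+s)-a_kG(s)\sin y$.

Nothing moves once $a_k=0$. For small $\eps$, one step changes $b_{j,k}$ by
at most $\nu/2$ in the norm $\norm{\cdot}_{(j)}$, and it changes $f_k$ by at
most $\eta/2$. So, by induction,
\begin{equation}\label{E:always}
\norm{b_{j,k}}_{(j)}\le\nu,\qquad |f_k|\le M+\eta\le3 .
\end{equation}
For large $J$ and small $\eps$, the first bound gives
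$\sup|\beta_k|\le\norm{b}_\infty+4\cdot2^{-J/2}<\eps_0$ and
$|\beta_k'|\le\eps_0/\eps$. Thus Lemma \ref{L:cell} applies at each step. We
also take $\eps$ so small that $\eps$ and $\norm{U}_\infty$ are at most
$2^{-J'-1}$. By induction, $f_k$, $a_k$ and $b_{j,k}\in C^1(\R)$ depend in a
Lipschitz way on $(x,y_1,\dots,y_k)$.

\smallskip\emph{Step 2: the drift.}
In Steps 2--4 we fix $x$ and write $\E_k$ for expectation given
$y_1,\dots,y_k$. For $|r|\le4$ let
\[
Y_k=Y_k(r)=\int_r^{f_k}(1+\beta_k^2)\,ds .
\]
This is $f_k-r$ times a factor in $[1,1+\eps_0^2]$. We have
\[
Y_{k+1}-Y_k=\int_{f_k}^{f_{k+1}}(1+\beta_{k+1}^2)\,ds
+\int_r^{f_k}(\beta_{k+1}^2-\beta_k^2)\,ds .
\]
By Lemma \ref{L:cell}, with $\alpha=\Theta a_k$, the first integral equals
$a_k\cos y_{k+1}+O(\eps_0a_k)$ and has conditional mean at least
$\Theta a_k^2/4$. Since $\beta_{k+1}-\beta_k=-a_kG(s-f_k)\sin y_{k+1}$, the
second is $O(\eps_0a_k)$ and has conditional mean $O(a_k^2)$. For large
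$\Theta$ it follows that $|Y_{k+1}-Y_k|\le2a_k$ and
\begin{equation}\label{E:drift}
\E_k(Y_{k+1}-Y_k)\ge\frac{\Theta a_k^2}8,\qquad
\E_k(Y_{k+1}-Y_k)^2\ge\frac{a_k^2}4 .
\end{equation}
Since $|Y_k|\ls1$, we obtain
\begin{equation}\label{E:variance}
\E\sum_ka_k^2\ls\Theta^{-1}.
\end{equation}

\smallskip\emph{Step 3: the size of the coefficients.}
Fix $j$, let $h=2^{-j}$, and consider the occupation sums
\[
V_l=\sum_{k\ge l}a_k^2\,\one_{\{|f_k-r|\le h\}} .
\]
Let $\Psi$ be a convex function with $\Psi''=\one_{[-4h,4h]}$ and
$0\le\Psi'\le8h$. If $|f_k-r|\le h$, then $Y_k$ and $Y_{k+1}$ lie in
$[-4h,4h]$. Hence \eqref{E:drift} gives
\[
\E_k\Psi(Y_{k+1})-\Psi(Y_k)\ge\tfrac18a_k^2\,\one_{\{|f_k-r|\le h\}} .
\]
Summing, we get $\E_lV_l\le C_1h$ for all $l$, with $C_1$ absolute. Each term
of $V_0$ is at most $h$. As in Khas'minskii's lemma, Markov's inequality at
successive stopping times yields
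\begin{equation}\label{E:occupation}
\PP\big(V_0>i(2C_1+1)h\big)\le2^{-i},\qquad i=1,2,\dots
\end{equation}

For $d=0,1,2$ the sequence
\[
X^d_k(r)=\frac j\kappa\,h^{d-1/2}\,\partial_s^db_{j,k}(r)
\]
is a martingale with increments $\xi_k\sin y_{k+1}$, where $\xi_k$ depends
only on $y_1,\dots,y_k$ and $\sum\xi_k^2\ls V_0/h$. The supermartingales
$\exp(\pm X_k^d-\frac12\sum_{l<k}\xi_l^2)$ show that
\[
\PP\Big(\sup_k|X_k^d|>L,\ \sum\xi_k^2\le L\Big)\le2e^{-L/2}.
\]
Together with \eqref{E:occupation} this gives $\E e^{cX^*(r)}\ls1$, where
$X^*=\sum_d\sup_k|X_k^d|$ and $c>0$ is absolute.

The functions $b_{j,k}$ vanish outside $[-4,4]$. Divide this interval into
$2^{j+3}$ intervals $I'$ of length $h$. By the fundamental theorem of
calculus,
\[
\sup_k\norm{b_{j,k}}_{(j)}\le\frac{2\kappa}j\max_{I'}\frac1h\int_{I'}X^*(r)\,dr .
\]
By Jensen's inequality each of these averages obeys the same exponential
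moment bound as $X^*$. Therefore, if $\kappa$ is small in terms of $\nu$,
\begin{equation}\label{E:coeff}
\PP\Big(\sup_k\norm{b_{j,k}}_{(j)}>\frac\nu4\Big)
\ls2^je^{-c\nu j/(8\kappa)}\le2^{-j}.
\end{equation}

\smallskip\emph{Step 4: the walk reaches its target.}
Take $r=f_0$. Then $Y_0=0$, and $Y_k$ is the sum of a martingale $Y_k'$ and a
non-decreasing sequence, both starting at $0$. Consider the three events
\[
\sup_k|Y_k'|>\frac\eta4,\qquad
\sup_{j,k}\norm{b_{j,k}}_{(j)}>\frac\nu4,\qquad
a_k=\eps\ \text{ for all }k<k_* .
\]
By Doob's inequality, \eqref{E:variance} and \eqref{E:coeff}, their total
probability is
\[
\ls(\Theta\eta^2)^{-1}+2^{-J}+(k_*\eps^2)^{-1}.
\]
We choose the parameters so that it is less than $\eta/2$.

Suppose that none of the three events occurs. Then $Y_k\ge-\eta/4$, so
$f_k\ge f_0-\eta/4\ge-M-\eta/4$ for all $k$. There is $k<k_*$ with
$a_k<\eps$, and the only possible reason is that $f_k>1$. Also
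$Y_{k_*}\ge Y_k-\eta/2$, and $|Y_l-(f_l-r)|\le6\eps_0^2$ for all $l$. Hence
$f_{k_*}\ge1-\eta/2-12\eps_0^2\ge3/4$. We have shown that
\begin{equation}\label{E:success}
\PP(f_{k_*}\ge3/4)\ge1-\eta/2\qquad\text{for every }x.
\end{equation}

\smallskip\emph{Step 5: the choice of frequencies.}
Substitute $y_k=N_kx$ in $(\beta_k,f_k)$. This gives admissible pairs, each
obtained from the previous one as in Lemma \ref{L:insert}, with $a=a_k$ and
$p=-a_kG(s-f_k)$. Let $F$ be continuous with
$\one_{[3/4,\infty)}\le F\le\one_{(1/2,\infty)}$, and let
$F_k=\E_kF(f_{k_*})$, a continuous function on $\T^{k+1}$. For fixed
$N_1,\dots,N_k$, the Riemann--Lebesgue lemma gives
\[
\lim_{N\to\infty}\int_\T F_{k+1}(x,N_1x,\dots,N_kx,Nx)\,dx
=\int_\T F_k(x,N_1x,\dots,N_kx)\,dx .
\]
Choose $N_1,N_2,\dots,N_{k_*}$ successively, so large that each step changes
this integral by at most $\eta/(2k_*)$ and changes the solution by at most
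$\eta/k_*$ on $\T\times[\eta,1/\eta]$. The final pair $(b',f')$ satisfies
(c). It satisfies (a) and (b) by \eqref{E:always} and \eqref{E:success}.
\end{proof}

We can now prove Theorem \ref{T:counter}. Start from the pair $(0,0)$ and
$M=1$, and apply Proposition \ref{P:passage} repeatedly, with alternating
signs and with disjoint sets of indices $j$. Let $(b^i,f^i)$ be the $i$-th
pair and $u^i=u[b^i,f^i]$. After the $i$-th application choose
$t_i\in(0,1/i)$ with $|u^i(\cdot,t_i)-f^i|\le1/8$. In the $i$-th application
use
\[
\eta=\eta_i\le\min\{2^{-i-3},t_1,\dots,t_{i-1}\}.
\]
Since $\sum\eta_i\le1/8$, we have $|f^i|\le2$ and $|u^i|\le2$ throughout.

The functions $b^i$ converge uniformly to $b=\sum_jb_j$, with $|b|\ls\nu$ and
\[
|b(x,s)-b(x,s')|\le\nu\sum_j\min\{2^{1-j/2},\,2^{j/2}|s-s'|\}
\ls\nu|s-s'|^{1/2}.
\]
By (c), $u^i$ converges locally uniformly to a bounded solution $u$ for the
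matrix $A[b]$, and $|u(\cdot,t_i)-f^i|\le1/4$. By (b) and the Borel--Cantelli
lemma, almost every $x$ satisfies $(-1)^if^i(x)>1/2$ for all large $i$. For
such $x$ and $i$ we have $(-1)^iu(x,t_i)>1/4$. Since $\nu$ was arbitrary, the
theorem follows. \qed

\section{Proof of Lemma \ref{L:weight}}

\emph{Step 1: an identity for frozen $s$.}
Fix $s$ and write $A=A(\cdot,s)$ in blocks,
\[
A=\begin{pmatrix}M&\bb\\ \cc^T&d\end{pmatrix},
\]
with $M$ of size $n\times n$. For $t>0$ define
$w(\cdot,t),v(\cdot,t)\in W^{1,2}(\R^n)$ by
\begin{equation}\label{E:correctors}
\dv_x(\cc\one_B-M^T\grad_xw)=-\frac w{t^2},\qquad
\dv_x(\bb\one_B-M\grad_xv)=-\frac v{t^2}.
\end{equation}
They are smooth in $t$ with values in $W^{1,2}$, and $\dot w=\partial_tw$
solves
\begin{equation}\label{E:wdot}
\dv_x(M^T\grad_x\dot w)=\frac{\dot w}{t^2}-\frac{2w}{t^3}.
\end{equation}
Define $\varrho=-2vw/t^3$ and $D=V-R$, where
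\begin{align*}
V&=A^T(-\grad_xw,1)=(\cc-M^T\grad_xw,\ d-\bb\cdot\grad_xw),\\
R&=\big((t-v)M^T\grad_x\dot w-\dot w\,(\bb-M\grad_xv),\ -w/t\big).
\end{align*}
In $\OO$ we have $\dv V=-w/t^2-\bb\cdot\grad_x\dot w$. By
\eqref{E:correctors} and \eqref{E:wdot}, we also have there
\begin{align*}
\dv_x(tM^T\grad_x\dot w)-\partial_t(w/t)&=-w/t^2,\\
\dv_x(vM^T\grad_x\dot w)&=M\grad_xv\cdot\grad_x\dot w+v\dot w/t^2-2vw/t^3,\\
\dv_x\big(\dot w\,(\bb-M\grad_xv)\big)
&=\bb\cdot\grad_x\dot w-M\grad_xv\cdot\grad_x\dot w-v\dot w/t^2 .
\end{align*}
Subtracting the last two lines from the first gives $\dv R=\dv V+2vw/t^3$.
Thus $\dv D=\varrho$ in $\OO$.

\smallskip\emph{Step 2: estimates.}
We claim that $|w|+|v|\ls t$ and
\begin{equation}\label{E:bounds}
\sup_t\norm{\grad_xw(\cdot,t)}_2+\norm{w/t}_\HH+\norm{v/t}_\HH
+\norm{\dot w}_\HH+\norm{t\grad_x\dot w}_\HH+\norm{R}_\HH\ls1 .
\end{equation}
We prove this for every complex $A$ within distance $\eps_1$ of a real matrix
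satisfying \eqref{E:ell}. The formulas of Step 1 are kept as they are,
without complex conjugation.

Lemma \ref{L:kato} gives the pointwise bounds and the bounds on $w/t$ and
$v/t$. The energy estimates for \eqref{E:correctors} and \eqref{E:wdot} give,
for each $t$,
\[
\norm{\grad_xw}_2\ls1,\qquad
\norm{\dot w}_2+t\norm{\grad_x\dot w}_2\ls\norm{w/t}_2 .
\]
The only term of $R$ that remains is $\dot wM\grad_xv$. Test the equation for
$v$ with $\bar v|h|^2$, where $h\in C_c^\infty(\R^n)$, and use $|v|\ls t$.
This yields
\[
\int|h|^2|\grad_xv|^2\,dx\ls\int\big(|h|^2+t^2|\grad_xh|^2\big)\,dx .
\]
By approximation we may take $h=\dot w(\cdot,t)$, and \eqref{E:bounds}
follows.

\smallskip\emph{Step 3: dependence on $s$.}
Let $A\ne A'$ be real matrices satisfying \eqref{E:ell}, and consider
$A+\omega(A'-A)/\norm{A'-A}_\infty$ for complex $|\omega|<\eps_1$. The
functions $w,v,\dot w$ are holomorphic in $\omega$ with values in $W^{1,2}$,
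locally uniformly in $t$. So each function in \eqref{E:bounds}, paired with a
test function, is holomorphic in $\omega$. By Step 2 and Schwarz's lemma, it
changes by $O(\norm{A'-A}_\infty)$ in its own norm when $A$ is replaced by
$A'$. (If $\norm{A'-A}_\infty\ge\eps_1$, this follows directly from
\eqref{E:bounds}.)

By \eqref{E:hol}, these functions are therefore $\gamma$-H\"older in $s$. We
choose their versions by Lemma \ref{L:sup}, applied in $L^2(\OO)$ to
$\grad_xw$ and in $\HH$ to the others. Then $D$ and $\varrho$ are
Carath\'eodory, $\sup_s|D|\in L^2(\OO)$, and $\norm{\sup_s|R|}_\HH\ls1$.

\smallskip\emph{Step 4: proof of (a).}
For each $s$ we have
$\int|\varrho|\,dX\le2\norm{v/t}_\HH\norm{w/t}_\HH\ls1$. Next,
\[
D^*\ls\sup_s|R|+\int_I|\grad_xw|\,ds .
\]
The first term lies in $\HH$, and the second is bounded in $L^2(B)$ uniformly
in $t$. It remains to show that the second term is negligible.

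For each $s$, $\norm{\grad_xw(\cdot,t)}_2\to0$ as $t\to0$. Indeed, this norm
is $O(t)$ if $\cc\one_B$ is replaced by a smooth compactly supported field,
and such fields are dense in $L^2$. Dominated convergence in $s$ gives the
first condition in the definition of negligibility. For the second, let
$B(x,2r)\subset B$ and $t<r$. Caccioppoli's inequality for
\eqref{E:correctors} gives
\[
\int_{B(x,r)}|\grad_xw(\cdot,t)|^2\ls
\int_{B(x,2r)}\Big(\frac{|w(\cdot,t)|^2}{t^2}+|\cc(\cdot,s)-\cc(x,s)|^2\Big).
\]
Integrate over $s\in I$ and $t\in(0,r)$. The result is $o(r^{n+1})$ for
almost every $x$, by Lebesgue's differentiation theorem and by
\eqref{E:density} for the finite measure
$\big(\int_I|w/t|^2ds\big)\,dx\,dt/t$. The Cauchy--Schwarz inequality
finishes the proof of (a).

\smallskip\emph{Step 5: proof of (b).}
For $0<\theta\le1/4$ put
\[
w^\theta(x,t,s)=w(x,\theta t,s),\qquad
E^\theta=\grad_Xw^\theta-(\grad_xw,0).
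\]
Then
\[
E^\theta=\Big(-\int_\theta^1rt\,\grad_x\dot w(x,rt,s)\,\frac{dr}r,\ \
\theta\,\dot w(x,\theta t,s)\Big).
\]
Dilations of $t$ preserve the norm of $\HH$. By Steps 2 and 3, $E^\theta$
therefore satisfies the hypotheses of Lemma \ref{L:sup} in $\HH$ with
$N\ls\log(1/\theta)$. Let $\theta_j=c\eta4^{-j}$, with $c$ small, and define
\[
z=\sum_{j\ge0}\Delta_jw^{\theta_j},\qquad
E=\sum_{j\ge0}\Delta_jE^{\theta_j},\qquad S=R-A^TE .
\]
Since $|w^\theta|\ls\theta t$, the $j$-th term of $z$ is $O(\theta_jt)$ and
its Lipschitz constant in $s$ is $O(2^j\theta_jt)$. For small $c$ we get
$|z|\le\eta t$ and $|\partial_sz|\le\eta t$. By Lemma \ref{L:sup},
\[
\big\lVert\sup_s|E|\big\rVert_\HH\ls
\sum_{j\ge0}2^{-j(\gamma-1/2)}\log(1/\theta_j)\ls\log(1/\eta),
\]
and the required bound on $S$ follows.

Each term of $z$ is a finite sum of products of a bounded function in
$W^{1,2}_{loc}(\OO)$ and a piecewise linear function of $s$. So the chain
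rule applies to it at $s=u(X)$; recall that $\grad u=0$ almost everywhere on
the set where $u$ is a dyadic rational. The series of $X$-gradients is
$\sum_j\Delta_j(\grad_xw,0)+\sum_j\Delta_jE^{\theta_j}$. It converges to
$(\grad_xw,0)+E$ in the norm $\norm{\sup_s|\cdot|}_{L^2(\OO)}$. Hence
$\Gamma\in W^{1,2}_{loc}(\OO)$ and
\[
\grad\Gamma=\big((-\grad_xw,1)-E\big)(X,u)+q\grad u,\qquad |q|\le\eta t .
\]
Take the scalar product with $A\grad u$. Since $V-A^TE=D+S$, this gives (b).
\qed

\section{Proofs of Lemmas \ref{L:cell} and \ref{L:insert}}

\begin{proof}[Proof of Lemma \ref{L:cell}]
Let $\XX$ be the space of functions on $\CC$ with norm
$\norm{e^{t/2}F}_4+\norm{e^{t/2}\grad F}_4$. By the Sobolev embedding,
$|F|\ls e^{-t/2}\norm{F}_\XX$. There is a linear operator $P$ such that
$F=PH$ satisfies
\[
\Delta F=\dv H,\qquad F(\cdot,0)\text{ is constant},\qquad
\norm{F}_\XX\ls\norm{e^{t/2}H}_4 .
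\]
Indeed, for the mean of $F$ in $y$ take
$-\int_t^\infty\int_\T H\cdot e\,dy\,dt'$. For the other Fourier modes use
the Dirichlet Green function of $\CC$ with its zero mode removed. That kernel
and its derivatives are $O(e^{-|t-t'|})$ for $|t-t'|\ge1$, so the
Calder\'on--Zygmund estimate holds with the weight $e^{t/2}$.

Let $U_0=ae^{-t}\cos y$, and consider the map
\[
U\mapsto U_0-P\big((A[\beta(y,U)]-A[0])\grad U\big)
\]
on the ball $\norm{U}_\XX\le C_0\eps$, where
$C_0=2\norm{e^{-t}\cos y}_\XX$. Its second term has norm
$\ls\eps_0\norm{U}_\XX$, and its Lipschitz constant on the ball is
$\ls\eps_0+(\eps_0/\eps)\eps$. For small $\eps_0$ it is a contraction of the
ball. The fixed point $U$ is a solution, satisfies
\begin{equation}\label{E:cellclose}
\norm{U-U_0}_\XX\ls\eps_0a,
\end{equation}
and depends in a Lipschitz way on $(a,\beta)$. This proves (a).

Let $U+W$ be another solution as in (b). Test the difference of the two
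equations with $\zeta^2W$, where $\zeta\in C_c^\infty(\R^2)$. This gives
\[
\int|\grad(\zeta W)|^2\ls\int W^2|\grad\zeta|^2
+\frac{\eps_0^2}{\eps^2}\int|\zeta W|^2|\grad U|^2 .
\]
Apply the inequalities of H\"older and Sobolev on unit squares, and then
Hardy's inequality in $t$, to obtain
\[
\int|\zeta W|^2|\grad U|^2
\ls\eps^2\int\big(|\grad(\zeta W)|^2+e^{-t}|\zeta W|^2\big)
\ls\eps^2\int|\grad(\zeta W)|^2 .
\]
So the last term can be absorbed. In the plane there are cutoffs which equal
$1$ on any given compact set and have $\int|\grad\zeta|^2$ arbitrarily small.
As $W$ is bounded and vanishes on the boundary, $W=0$. This proves (b).

For (c), the vertical flux
$\int_\T\big(\beta\,\partial_yU+(1+\beta^2)\partial_tU\big)dy$ is constant in
$t$. It is zero because $U\in\XX$. Integrate it over $t\in(0,\infty)$ and use
$\int_\T\beta_0(U)\partial_yU\,dy=0$. By \eqref{E:cellclose},
\[
\int_\T\int_0^{U(y,0)}(1+\beta^2)\,ds\,dy
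=-\alpha\int_\CC\sin y\;\partial_yU\,dy\,dt
=\alpha a\big(\tfrac12+O(\eps_0)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:insert}]
The pair $(b_N,f_N)$ is admissible by Lemma \ref{L:cell}(a). The solutions
$u_N=u[b_N,f_N]$ are uniformly bounded. Along a subsequence of any given
sequence, they converge to some $v$ locally uniformly and weakly in
$W^{1,2}_{loc}(\CC)$. We must show that $v=u[b,f]$.

\smallskip\emph{The equation for $v$.}
This is the usual argument for laminates \cite{MT}. Write $b_N=b_N(x,u_N)$
and $q_N=\partial_xu_N+b_N\partial_tu_N$. The equation is
\begin{equation}\label{E:laminate}
\partial_xq_N+\partial_t(b_Nq_N+\partial_tu_N)=0 .
\end{equation}
Testing it with $N^{-1}\zeta\cos Nx$, $\zeta\in C_c^\infty(\CC)$, shows that
$q_N\sin Nx\to0$ weakly in $L^2_{loc}$. Also
$\partial_tu_N\sin Nx=\partial_t(u_N\sin Nx)\to0$ weakly. The functions
$b(x,u_N)$ and $p(x,u_N)$ converge locally uniformly. Hence $q_N$ converges
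weakly to $q=\partial_xv+b(x,v)\partial_tv$, and $b_Nq_N$ converges weakly to
$b(x,v)q$. Passing to the limit in \eqref{E:laminate}, we find that $v$ is a
solution for the matrix $A[b]$.

\smallskip\emph{The boundary values of $v$.}
Let $x_N\in(2\pi/N)\Z$ converge to $x_0$, and consider
\[
V_N(y,\tau)=u_N(x_N+y/N,\tau/N)-f(x_0).
\]
The boundary values of $V_N$ are uniformly Lipschitz and converge locally
uniformly to $U_{x_0}(y,0)$. The coefficients of its equation converge
locally uniformly to those of the equation for $U_{x_0}$. By the boundary
estimates and Lemma \ref{L:cell}(b), $V_N\to U_{x_0}$ locally uniformly. By
compactness of $\T$ and Lemma \ref{L:cell}(a), it follows that for each
$\tau>0$
\[
\limsup_{N\to\infty}\ \sup_x|u_N(x,\tau/N)-f(x)|\ls\eps e^{-\tau/2}.
\]
Now apply the boundary oscillation estimate \cite[Theorem 8.27]{GT} to $u_N$
in $\{t>\tau/N\}$, and let $N\to\infty$. We get
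$|v(x,t)-f(x)|\le C(t^\theta+e^{-\tau/2})$ for $0<t<1$, with $C$ and
$\theta>0$ independent of $\tau$. Letting $\tau\to\infty$ shows that $v$ is
continuous up to the boundary, with boundary values $f$.

\smallskip\emph{Uniqueness.}
We show that any bounded solution $v$ on $\CC$ that takes the values $f$
continuously equals $u=u[b,f]$. We use Artola's test function \cite{Ar}. Let
$W=v-u$ and $\alpha>0$. The bounded function
$\alpha^{-1}-\max(W,\alpha)^{-1}$ vanishes near $t=0$. On $\CC$ there are
cutoffs at infinity with arbitrarily small energy. Caccioppoli's inequality
thus gives $\grad v\in L^2(\{t>1\})$, and the function above is a legitimate
test function for both equations. Since
$|A[b(x,v)]-A[b(x,u)]|\le C|W|$, we obtain
\[
\int_{\{W>\alpha\}}\frac{|\grad W|^2}{W^2}
\le C\int_{\{W>\alpha\}}|\grad u|\,\frac{|\grad W|}W .
\]
So $\log\max(W/\alpha,1)$ has energy at most $C\norm{\grad u}_2^2$, uniformly
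in $\alpha$. It vanishes at $t=0$, and by Poincar\'e's inequality it is
bounded in $L^2(\T\times(0,r))$ for each $r$. Letting $\alpha\to0$ gives
$W\le0$. The same argument applies to $-W$, so $v=u$.
\end{proof}

\end{document}
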